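# Well-posedness of α-dissipative solutions of the two-component Camassa–Holm system, and maximal dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every finite-energy weak solution of the two-component Camassa–Holm system determines two nonnegative space-time measures $m_-$ and $m_+$, the energy absorbed and the energy emitted at wave breaking. We prove that the law $m_+=(1-\alpha)m_-$ selects exactly one global weak solution for every Lipschitz function $\alpha(t,x,u)$ with values in $[0,1]$. This solution depends quantitatively on $\alpha$ and on the data. For constant $\alpha$ it is the solution constructed by Grunert, Holden and Raynaud. We also show that a maximal dissipation criterion selects the fully dissipative solution among all weak solutions.

## 1. Introduction

We study the two-component Camassa–Holm system (2CH), normalized as in [10]:

$$u_t+uu_x+p_x=0,\qquad \rho_t+(u\rho)_x=0,\qquad p=\tfrac14\exp(-|x|)*(2u^2+u_x^2+\rho^2). \tag{1.1}$$

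For $\rho=0$ it is the Camassa–Holm equation (CH). A *weak solution* is a pair $(u,\rho)\in L^\infty_{\rm loc}([0,\infty);H^1(\mathbb R)\times L^2(\mathbb R))$ that satisfies (1.1) in distributions, with initial values $(u_0,\rho_0)$. We always take the representative that is weakly continuous in time. Then $u$ is continuous, and $\frac12$-Hölder in $x$ locally uniformly in $t$. Weak solutions are not unique.

### 1.1. Known results

Grunert, Holden and Raynaud [10] constructed, for each constant $\alpha\in[0,1]$, a semigroup of weak solutions in which a particle loses the fraction $\alpha$ of its energy whenever it breaks. Their uniqueness statement concerns the Lagrangian system used in the construction. They do not prove continuous dependence on $\alpha$ or on the data. Their Eulerian jump relation [10, Theorem 4.3] only sees energy that concentrates at a single instant.

More is known at the endpoints. Continuous semigroups were constructed in [2] for CH with $\alpha=0,1$, and in [9] for 2CH with $\alpha=0$. For CH, uniqueness in an Eulerian class was proved by Bressan, Chen and Zhang [1] for $\alpha=0$, and by Jamróz [12] and Grunert [8] for $\alpha=1$.

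For intermediate $\alpha$, the strongest results concern the explicitly solvable two-component Hunter–Saxton system. Grunert and Nordli [11] proved existence and stability with $\alpha$ depending on $x$. Gao and Liu [7] recently proved uniqueness for constant $\alpha$. They recognize the particles that have already broken by the explicit condition $\rho=0$, $u_x\ge 2/t$. This test is not available for (1.1), where the slope equation has a nonlocal forcing and a particle may break repeatedly.

For general weak solutions of CH, Jamróz [13] defined accretion and dissipation measures at fixed times and suggested that space-time versions should exist. He also stated as open the question of whether the dissipative solution is the unique weak solution that dissipates energy fastest, in the spirit of Dafermos [4]. For the Hunter–Saxton equation this was proved in [3].

### 1.2. Results

Write

$$v=u_x,\quad v_+=\max(v,0),\quad v_-=\min(v,0),\quad e=v^2+\rho^2,\quad S=u^2-p,\quad \chi=\mathbf 1_{\{\rho=0\}},$$

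and $E(t)=\int(u^2+e)\,dx$. For an expression $f$ in $(u,v,\rho)$ with initial value $f_0$, define

$$\langle Lf,\phi\rangle=-\iint f(\phi_t+u\phi_x)\,dx\,dt-\int f_0\,\phi(0,x)\,dx,\qquad \phi\in C_c^\infty([0,\infty)\times\mathbb R).$$

Thus $Lf=f_t+(uf)_x$, with the initial condition included. Set

$$m_+=L(\chi v_+^2)-2S\chi v_+,\qquad m_-=2S\chi v_--L(\chi v_-^2).$$

**Theorem A.** For every weak solution, $m_\pm$ are nonnegative measures, finite on each strip $[0,T]\times\mathbb R$. In the sense of distributions,

$$m_\pm=\lim_{R\to\infty}\chi R|v|(\pm v-R)_+,\qquad Le=2Sv+m_+-m_-. \tag{1.2}$$

For a.e. $t$,

$$E(t)=E(0)+(m_+-m_-)([0,t]\times\mathbb R). \tag{1.3}$$

As in [10], the initial energy may have a singular part. A *datum* is a triple $(u_0,\rho_0,\sigma_0)$, where $(u_0,\rho_0)\in H^1\times L^2$ and $\sigma_0\ge0$ is a finite singular measure. Put $\mu_0=e_0\,dx+\sigma_0$ and $E_0=\int u_0^2\,dx+\mu_0(\mathbb R)$.

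**Definition.** Let $\alpha:[0,\infty)\times\mathbb R^2\to[0,1]$ be continuous. A weak solution with initial values $(u_0,\rho_0)$ is *$\alpha$-dissipative with datum $(u_0,\rho_0,\sigma_0)$* if

$$m_+=\bigl(1-\alpha(t,x,u(t,x))\bigr)\,m_-+\delta_{t=0}\otimes\sigma_0. \tag{1.4}$$

This condition involves no characteristics and no auxiliary unknowns. For CH with constant $\alpha$ and $\sigma_0=0$, it is the single balance law

$$L\bigl(v_+^2+(1-\alpha)v_-^2\bigr)=2(u^2-p)\bigl(v_++(1-\alpha)v_-\bigr).$$

**Theorem B.**

1. *Existence.* For every continuous $\alpha$ and every datum there is a global $\alpha$-dissipative solution.

2. *Uniqueness.* If $\alpha$ is Lipschitz, the solution is unique. If $\alpha$ is also independent of $t$, the triples $(u(t),\rho(t),\sigma_t)$ with $\sigma_t=m_+(\{t\}\times\cdot)$ define a semigroup. For constant $\alpha$, the solution is that of [10].

3. *Stability.* Let $\alpha,\alpha'$ be Lipschitz. For two data, set $V=\{\rho_0=0\}$, $V'=\{\rho_0'=0\}$ and
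$$D=\|\alpha-\alpha'\|_\infty+\|u_0-u_0'\|_{H^1}+\|\rho_0-\rho_0'\|_{L^2}+|\sigma_0-\sigma_0'|(\mathbb R)+\int_{V\triangle V'}(1+e_0)\,dx .$$
For $t\le T$, the graphs of $u(t)$ and $u'(t)$ are at Hausdorff distance at most $CD$, and
$$\|u(t)-u'(t)\|_\infty\le C\sqrt D.$$
Here $C$ depends only on $T$ and on bounds for the energies and the Lipschitz constants. If the unprimed problem is fixed and $D\to0$ under such bounds, then $(u_x',\rho')\to(u_x,\rho)$ strongly in $L^2_{\rm loc}([0,\infty)\times\mathbb R)$.

The last term in $D$ vanishes for CH. For 2CH it cannot be omitted (Section 6).

**Theorem C (maximal dissipation).** Let $(u^*,\rho^*)$ be the solution with $\alpha\equiv1$ and $\sigma_0=0$, and let $E^*$ be its energy. Let $(u,\rho)$ be any different weak solution with the same initial values. Let $t_0$ be the largest time such that the two agree on $[0,t_0]$. Then, for all sufficiently small $T>0$,

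$$\int_{t_0}^{t_0+T}(E-E^*)\,dt\ \ge\ \frac12\int_{t_0}^{t_0+T}m_+([t_0,t]\times\mathbb R)\,dt\ >\ 0 .$$

In particular, $(u^*,\rho^*)$ is the only weak solution with these initial values and $E\le E^*$ a.e.

To my knowledge, the following are new even for CH:

- Eulerian uniqueness and stability for $0<\alpha<1$;
- the whole theory for nonconstant $\alpha$, which may attain both $0$ and $1$;
- Theorem C, which answers the question in [13] with energies compared through short time averages.

**Borrowed tools.** We use renormalization [6], with truncations as in [14]. The labelling of characteristics by energy comes from [1], and the device of adding lost energy back as an auxiliary measure comes from [8, 10]. The evolution of $u$ along arbitrary characteristics goes back to [5]. Our Lagrangian equations are those of [10], and the angle $\theta$ below is essentially the arctangent variable of [2]. The main new steps are the law (1.4), the estimate in Lemma 4.1, and the matching of absorbed with emitted particles in Section 5.

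## 2. Proof of Theorem A

Since $p_{xx}=-S-e/2$, we have $Lv=S+e/2$ and $L\rho=0$. On bounded time intervals, $S$ is bounded in $L^2\cap L^\infty$.

A superscript $\varepsilon$ denotes convolution in $x$ with an even nonnegative mollifier supported in $[-\varepsilon,\varepsilon]$. The commutator lemma [6, Lemma II.1] states that $(ug^\varepsilon-(ug)^\varepsilon)_x\to0$ in $L^1_{\rm loc}$ if $u\in L^\infty_tH^1$ and $g\in L^\infty_tL^2$. Mollify the two equations, apply the chain rule and let $\varepsilon\to0$. For $g(v,\rho)$ of class $C^1$ with bounded gradient, this gives

$$Lg=vg+Xg,\qquad X=\Bigl(S+\frac{\rho^2-v^2}{2}\Bigr)\partial_v-v\rho\,\partial_\rho. \tag{2.1}$$

Put $z=\rho/(1+e)$. Direct computation shows

$$ve+Xe=2Sv,\qquad Xz=-z\,\frac{(1+2S)v}{1+e}.$$

Let $\psi$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Let $g\in C^1$ satisfy $|g|+|vg+Xg|\le C(1+e)$. The function $g\psi(z/\varepsilon)$ has compact support in the $(v,\rho)$-plane, so (2.1) applies to it. The term $gX[\psi(z/\varepsilon)]$ is bounded by $C|v|$ and tends to zero pointwise. Dominated convergence gives

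$$L((1-\chi)g)=(1-\chi)(vg+Xg). \tag{2.2}$$

In particular, $L((1-\chi)e)=2S(1-\chi)v$. Together with the definition of $m_\pm$, this is the second identity in (1.2).

Next take $g_R(v)=v_+^2-(v-R)_+^2$, to which both (2.1) and (2.2) apply. Subtracting them gives

$$L(\chi g_R)-\chi S\,\partial_vg_R=\chi\bigl(vg_R-\tfrac12v^2\partial_vg_R\bigr)=\chi Rv(v-R)_+\ge0.$$

As $R\to\infty$, the left side tends to $m_+$. The same computation with $g_R(-v)$ treats $m_-$. Hence $m_\pm$ are nonnegative measures satisfying (1.2).

Test the definitions of $m_\pm$ with $\phi_1(t)\phi_2(x/n)$ and let $n\to\infty$. Since $e,Sv\in L^\infty_tL^1_x$ on strips, the measures are finite there. Finally $L(u^2)=u^2v-2up_x$, so

$$L(u^2+e)=(u^3-2pu)_x+m_+-m_-.$$

The same test functions give (1.3). ∎

## 3. Particle representation of an arbitrary weak solution

### 3.1. Preliminaries

A *parametrization* is a nondecreasing, locally absolutely continuous surjection $y:\mathbb R\to\mathbb R$. With $q=y_\xi$, we have $y_\#(f(y)q\,d\xi)=f\,dx$. The map $y$ is injective on the set where its derivative exists and is positive, and it sends the complement to a null set. Consequently $y_\#(g\,d\xi)$ has singular part $y_\#(g\mathbf 1_{q=0}\,d\xi)$, and its absolutely continuous part has the density $f$ determined by $f(y)q=g$ on $\{q>0\}$.

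For a bounded function $S(t)$, consider the linear system for $Z=(q,w,h)$:

$$q_t=w,\qquad w_t=Sq+\tfrac12h,\qquad h_t=2Sw. \tag{3.1}$$

It preserves $qh-w^2$. Put $|Z|=|q|+|w|+|h|$. On a bounded time interval, the values $|Z(t)|$ are comparable to each other.

Consider a nonzero solution with $q,h\ge0$ and $qh=w^2+r^2$ at some time. If $r\neq0$, then $q$ and $h$ stay positive. If $r=0$, substitution shows that

$$Z=R^2(\sin^2\theta,\ \sin\theta\cos\theta,\ \cos^2\theta),\qquad \theta_t=\tfrac12-(\tfrac12+S)\sin^2\theta, \tag{3.2}$$

where $(\log R)_t=(\frac12+S)\sin\theta\cos\theta$. Let $\delta=(1+2\|S\|_\infty)^{-1}$, so that $\theta$ changes by at most $\frac12$ in time $\delta$. We obtain the following facts.

- **(Z1)** Zeros of $q$ are more than $\delta$ apart. Within time $\delta$ of a zero, $|Z|\le3h$.
- **(Z2)** At a zero of $q$ we have $Z=(0,0,h)$ with $h>0$, and $w$ changes sign from negative to positive.
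- **(Z3)** There is $c>0$, depending only on a bound for $\|S\|_\infty$, such that $\theta_t\ge\frac14$ whenever $\operatorname{dist}(\theta,\pi\mathbb Z)\le c$.

### 3.2. Births and deaths

A *representation* of a weak solution on $[0,T]$ consists of curves $y(\cdot,\xi)$ with $y_t=u(t,y)$, and measurable functions $Z(t,\xi)$ and $r(\xi)$, with two properties.

- **(R1)** For every $t$, the map $y(t,\cdot)$ is a parametrization, and $q=y_\xi$, $w=v(t,y)q$, $r=\rho(t,y)q$ for a.e. $\xi$.
- **(R2)** For a.e. $\xi$, the function $q(\cdot,\xi)$ is continuous. On each component of $\{t:q(t,\xi)>0\}$, the vector $Z$ solves (3.1) with $S=S(t,y(t,\xi))$, and $qh=w^2+r^2$.

We call these components *arcs*. A *birth* is a left endpoint $b$ of an arc with $q(b,\xi)=0$. A *death* is a right endpoint $d<T$ of an arc. Let $h^+$ and $h^-$ denote the limits of $h$ along the arc at a birth and at a death. Both are positive.

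By (Z1), each label has finitely many arcs. A label with $r\ne0$ has the single arc $[0,T]$.

**Lemma 3.1.** For any representation, we have on $[0,T)\times\mathbb R$

$$m_+=\int\sum_{\text{births}}h^+\,\delta_{(b,y(b,\xi))}\,d\xi,\qquad m_-=\int\sum_{\text{deaths}}h^-\,\delta_{(d,y(d,\xi))}\,d\xi .$$

*Proof.* Let $H=w_+^2/q$ where $r=0$ and $q>0$, and let $H=0$ elsewhere. Then $y_\#(H\,d\xi)=\chi v_+^2\,dx$ at every time.

Fix a label with $r=0$. On each arc, (3.1) and $qh=w^2$ give $H_t=2Sw_+$. By (Z2), $H$ tends to $h^+$ at a birth and vanishes just before a death. For $\phi$ supported in $\{t<T\}$, integration by parts on the arcs gives

$$-\int_0^TH\,\frac{d}{dt}\phi(t,y)\,dt-H(0)\phi(0,y(0))-\int_0^T2Sw_+\phi(t,y)\,dt=\sum_{\text{births}}h^+\phi(b,y(b)).$$

The integral of the left side over $\{r=0\}$ is $\langle m_+,\phi\rangle$. For $m_-$, use $w_-^2/q$, which vanishes just after a birth and tends to $h^-$ at a death. ∎

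**Proposition 3.2.** Every weak solution has a representation on every interval $[0,T]$. It can be chosen so that $Z=0$ off the arcs for a.e. $(t,\xi)$, and so that the following holds.

- **(R3)** For a.e. $\xi$, the derivative $y_\xi(t,\xi)$ exists and equals $q(t,\xi)$ for *all* $t\in[0,T]$.

*Proof.* **Step 1: a measure without defect.** Let $\Gamma(t;s,x)$, $0\le t\le T$, be the largest solution of $\Gamma_t=u(t,\Gamma)$ through $(s,x)$. It is upper semicontinuous in $(s,x)$, hence Borel. Define

$$\nu_t=e(t)\,dx+\Gamma(t;\cdot)_\#\bigl(\mathbf 1_{s\le t}\,m_-+\mathbf 1_{t<s\le T}\,m_+\bigr).$$

These measures have bounded mass. By (1.2), they satisfy $\partial_t\nu+\partial_x(u\nu)=2Sv$ on $(0,T)\times\mathbb R$.

Since $u$ is bounded and $Sv\in L^\infty_tL^1_x$, we may pass to the narrowly continuous representative on $[0,T]$. For $\phi\in C^1_b$, the function $\int\phi\,d\nu_t$ is then Lipschitz, with derivative $\int u\phi_x\,d\nu_t+\int2Sv\phi\,dx$. By weak lower semicontinuity, $\nu_t\ge e(t)\,dx$ for every $t$.

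**Step 2: ordered characteristics.** Put $\lambda_t=dx+\nu_t$ and

$$W(t,x)=x+\nu_t((-\infty,x)),\qquad Y(t,\beta)=\sup\{x:W(t,x)<\beta\},\qquad G=u+\int_{-\infty}^x2Sv.$$

For $\beta_1<\beta_2$,

$$\int_{Y(t,\beta_1)}^{Y(t,\beta_2)}(1+e)\,dx\le\beta_2-\beta_1 .$$

Since $|G_x|\le C|v|$, the bounded function $G(t,Y(t,\beta))$ is uniformly Lipschitz in $\beta$. Solve $\beta_t=G(t,Y(t,\beta))$ with $\beta(0,\xi)=\xi$, and set $y(t,\xi)=Y(t,\beta(t,\xi))$. Then $y(t,\cdot)$ is a parametrization, and

$$\int_{y(t,\xi_1)}^{y(t,\xi_2)}(1+e)\,dx\le C(\xi_2-\xi_1)\qquad(\xi_1<\xi_2). \tag{3.3}$$

To see that $y_t=u(t,y)$, note that

$$W^\varepsilon_x=\lambda^\varepsilon\ge1,\qquad W^\varepsilon_t=G^\varepsilon-(u\lambda)^\varepsilon.$$

Define a Lipschitz curve $y_\varepsilon(t)$ by $W^\varepsilon(t,y_\varepsilon)=\beta(t,\xi)$. Then $|y_\varepsilon-y|\le\varepsilon$, and

$$\frac{dy_\varepsilon}{dt}=\frac{(u\lambda)^\varepsilon(t,y_\varepsilon)+G(t,y)-G^\varepsilon(t,y_\varepsilon)}{\lambda^\varepsilon(t,y_\varepsilon)}=u(t,y)+O(\sqrt\varepsilon),$$

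because $u$ and $G$ are uniformly $\frac12$-Hölder in $x$. Let $\varepsilon\to0$.

**Step 3: the equations along the curves.** For $g=v$ or $g=\rho$, the Cauchy–Schwarz inequality gives

$$|ug^\varepsilon-(ug)^\varepsilon|(t,x)\le C\int_{x-\varepsilon}^{x+\varepsilon}e(t,x')\,dx'.$$

The right side is bounded and tends to zero at every $(t,x)$. Write $y_i=y(t,\xi_i)$. Differentiate $u^\varepsilon(t,y)$ and $\int_{y_1}^{y_2}\rho^\varepsilon\,dx$ in time, and let $\varepsilon\to0$. We find that $y_{tt}=-p_x(t,y)$ and that $\int_{y_1}^{y_2}\rho\,dx$ is constant. Thus $r=\rho(t,y)y_\xi$ is independent of $t$, and

$$(y_2-y_1)_t=\int_{y_1}^{y_2}v\,dx,\qquad (y_2-y_1)_{tt}=\int_{y_1}^{y_2}\bigl(S+\tfrac12e\bigr)\,dx. \tag{3.4}$$

By (3.3), the difference quotients of $y$ in $\xi$ are bounded in $W^{2,\infty}(0,T)$. For a.e. $\xi$ they converge at all rational times, and hence in $C^1([0,T])$. Call the limit $q$ and put $w=q_t$. This gives (R1) and (R3).

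Define $h=(w^2+r^2)/q$ where $q>0$, and $h=0$ elsewhere. For each $t$ we have $h=e(t,y)q$ a.e. Changing variables in (3.4) gives $w_t=Sq+h/2$ for a.e. $\xi$. Differentiating $h$ on an arc then gives $h_t=2Sw$, which proves (R2). ∎

Lemma 3.1 now applies to every weak solution. It shows that $m_-(\{0\}\times\mathbb R)=0$, and that each $\sigma_t=m_+(\{t\}\times\cdot)$ is singular. Applying it to a representation restricted to $\{t\ge t_1\}$ gives the following.

**Restart property.** The solution restarted at $t_1$ has the measures $m_+|_{t\ge t_1}$ and $m_-|_{t>t_1}$. If the original solution is $\alpha$-dissipative, then the restarted one is $\alpha(t_1+\cdot,\cdot,\cdot)$-dissipative with datum $(u(t_1),\rho(t_1),\sigma_{t_1})$.

## 4. The Lagrangian problem and existence

### 4.1. A fixed point formulation

A *chart* of a datum is a parametrization $y_0$ together with a function $h_0\ge0$ such that $(y_0)_\#(h_0\,d\xi)=\mu_0$. Put

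$$U_0=u_0(y_0),\quad q_0=\partial_\xi y_0,\quad w_0=v_0(y_0)q_0,\quad r=\rho_0(y_0)q_0,\quad Z_0=(q_0,w_0,h_0).$$

Then $q_0h_0=w_0^2+r^2$. We allow $Z_0$ to vanish on a set of positive measure. The *canonical chart* is

$$\bar y_0(\beta)=\sup\{x:x+\mu_0((-\infty,x))<\beta\},\qquad \bar h_0=1-\partial_\beta\bar y_0.$$

In any chart, the kernel $\mathcal K_0(\xi,\eta)=\exp(-|y_0(\xi)-y_0(\eta)|)$ satisfies

$$\int\mathcal K_0(\xi,\eta)|Z_0(\eta)|\,d\eta\le2(2+E_0). \tag{4.1}$$

A function $F=(P,Q)\in L^\infty((0,T)\times\mathbb R)^2$ *generates* the following quantities. First,

$$U=U_0-\int_0^tQ\,ds,\qquad y=y_0+\int_0^tU\,ds,\qquad S=U^2-P.$$

Next, $\hat Z$ is the solution of (3.1) with initial value $Z_0$. If $Z_0\neq0$, let $\tau_1<\tau_2<\cdots$ be the zeros of $\hat q$ in $(0,T]$, called *breaking times*. We put $\tau_j=\infty$ if there is no $j$-th zero or if $Z_0=0$. When $r=0$ and $Z_0\neq0$, we choose the initial angle $\theta_0\in[0,\pi)$ in (3.2). By (Z3), $\tau_j$ is then the unique time at which $\theta=j\pi$. Finally, set

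$$\alpha_j=\alpha(\tau_j,y(\tau_j),U(\tau_j)),\qquad M(t)=\prod_{\tau_j\le t}(1-\alpha_j),\qquad Z=M\hat Z.$$

Since $M=1$ when $r\ne0$, we always have $q,h\ge0$ and $qh=w^2+r^2$.

Let $\mathcal K=\exp\bigl(-\operatorname{sgn}(\xi-\eta)(y(t,\xi)-y(t,\eta))\bigr)$, and define

$$\mathcal TF(t,\xi)=\frac14\int\bigl(1,-\operatorname{sgn}(\xi-\eta)\bigr)\,\mathcal K\,(2U^2q+h)(t,\eta)\,d\eta. \tag{4.2}$$

We have $\mathcal K\le C\mathcal K_0$ and $|Z|\le C|Z_0|$, so $\mathcal TF$ is bounded by (4.1).

Let $\Sigma=\{\xi:\tau_1\le T\}$. If $\tau_1\in(i\delta,(i+1)\delta]$, then $M(i\delta)=1$, and (Z1) gives $|Z_0|\le Ch(i\delta)$. Therefore

$$\int_\Sigma|Z_0|\,d\xi\le C\sum_{0\le i\delta<T}\int h(i\delta,\xi)\,d\xi. \tag{4.3}$$

For $T\le\delta$, the right side is at most $CE_0$.

### 4.2. The main estimate

Consider two problems whose charts have the same $y_0$, and mark the second by primes. Suppose that $K$ bounds $T$, both energies, both Lipschitz constants, $\|F\|_\infty$, $\|F'\|_\infty$, $\int_\Sigma|Z_0|$ and $\int_{\Sigma'}|Z_0'|$.

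On labels with $Z_0,Z_0'\ne0$, set $\vartheta=|\theta_0-\theta_0'|$ if $r=r'=0$. Set $\vartheta=1$ on all other labels. Define

$$\epsilon_0=\|\alpha-\alpha'\|_\infty+\|U_0-U_0'\|_\infty+\sup_\xi\int\mathcal K_0|Z_0-Z_0'|\,d\eta+\int_{\Sigma\cup\Sigma'}\min(|Z_0|,|Z_0'|)\,\vartheta\,d\eta$$

and

$$\Delta(t)=\int_0^t\|F(s)-F'(s)\|_\infty\,ds.$$

Note that $\epsilon_0=0$ when the data, the charts and the functions $\alpha$ coincide.

**Lemma 4.1.** With $C=C(K)$, for all $t\le T$,

$$\int_0^t\|\mathcal TF-\mathcal T'F'\|_\infty\,ds\le C\Bigl(\epsilon_0+\int_0^t\Delta\,ds\Bigr).$$

Moreover, on labels with $Z_0,Z_0'\neq0$,

$$|\tau_j\wedge t-\tau_j'\wedge t|\le C\gamma,\qquad \gamma:=\vartheta+\epsilon_0+\int_0^t\Delta\,ds. \tag{4.4}$$

*Proof.* The definitions and Gronwall's inequality give

$$\begin{aligned}|y-y'|(s)+|U-U'|(s)+\int_0^s|S-S'|&\le C(\epsilon_0+\Delta(s)),\\ |\hat Z-\hat Z'|(s)&\le C|Z_0-Z_0'|+C|Z_0|(\epsilon_0+\Delta(s)).\end{aligned} \tag{4.5}$$

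We first prove (4.4). It is trivial unless $r=r'=0$. By symmetry, assume $\tau:=\tau_j<\tau_j'\wedge t$. From (3.2),

$$|(\theta-\theta')_t|\le C|\theta-\theta'|+|S-S'|\sin^2\theta.$$

Since $\theta(\tau)=j\pi$, we have $\sin^2\theta(s)\le C(\tau-s)$ for $s\le\tau$. This factor gains one time integration:

$$|\theta-\theta'|(\tau)\le C\vartheta+C\int_0^\tau(\tau-s)|S-S'|\,ds\le C\gamma.$$

If $|\theta-\theta'|(\tau)\le c$, then (Z3) gives $\tau_j'\wedge t-\tau\le4|\theta-\theta'|(\tau)$. Otherwise $\tau_j'\wedge t-\tau\le T\le (T/c)|\theta-\theta'|(\tau)$. This proves (4.4).

If $\tau_j,\tau_j'\le s\le t$, then (4.4), (4.5) and the Lipschitz bound on $\alpha$ give $|\alpha_j-\alpha_j'|\le C(\gamma+\Delta(s))$. Also,

$$|M-M'|(s)\le\sum_j\Bigl(\bigl|\mathbf 1_{\tau_j\le s}-\mathbf 1_{\tau_j'\le s}\bigr|+|\alpha_j-\alpha_j'|\,\mathbf 1_{\tau_j,\tau_j'\le s}\Bigr).$$

By (Z1) the number of nonzero terms is bounded. Hence

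$$\int_0^t|M-M'|\,ds\le C\gamma. \tag{4.6}$$

Finally, we have

$$|Z-Z'|\le|\hat Z-\hat Z'|+\min(|\hat Z|,|\hat Z'|)\,|M-M'|,\qquad |\mathcal K-\mathcal K'|\le C\mathcal K_0\|y-y'\|_\infty.$$

Together with (4.1) and (4.5), these give

$$\|\mathcal TF-\mathcal T'F'\|_\infty(s)\le C(\epsilon_0+\Delta(s))+C\int_{\Sigma\cup\Sigma'}\min(|Z_0|,|Z_0'|)\,|M-M'|(s)\,d\eta.$$

Integrate in $s$ and use (4.6). ∎

### 4.3. Fixed points give solutions

**Proposition 4.2.** Let $\alpha$ be continuous and let $F=\mathcal TF$ on $[0,T]$. Then the formulas

$$u(t,y)=U,\qquad \rho\,dx=y_\#(r\,d\xi)$$

define an $\alpha$-dissipative solution on $[0,T)$, and $(y,Z,r)$ is a representation of it. Moreover $\int(U^2q+h)\,d\xi\le E_0$ and $|Q|\le P\le E_0/2$.

*Proof.* **Compatibility.** Put $f=2U^2q+h$ and

$$A_1=\frac14\int_{-\infty}^\xi\exp(y)f\,d\eta,\qquad A_2=\frac14\int_\xi^\infty\exp(-y)f\,d\eta.$$

The fixed point equation reads

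$$P=\exp(-y)A_1+\exp(y)A_2,\qquad y_{tt}=-Q=\exp(-y)A_1-\exp(y)A_2.$$

Compare the last ODE at two labels $\xi_1<\xi_2$ lying in a bounded interval and outside a null set. Gronwall's inequality bounds the differences of $y$ and of $U$ by $C\int_{\xi_1}^{\xi_2}|Z_0|$. So $y,U,P,Q$ have versions that are locally absolutely continuous in $\xi$ and satisfy these equations for every $\xi$. Differentiation gives

$$P_\xi=Qy_\xi,\qquad Q_\xi=Py_\xi-\tfrac12f. \tag{4.7}$$

The functions $q$ and $w$ are continuous at breaking times, where they vanish. Thus $q_{tt}=Sq+h/2$ on all of $[0,T]$. With (4.7) this yields $(y_\xi-q)_{tt}=-P(y_\xi-q)$, with zero initial data. Hence $y_\xi=q$ and $U_\xi=w$. In particular, $y(t,\cdot)$ is a parametrization and $\mathcal K=\exp(-|y(t,\xi)-y(t,\eta)|)$.

**Energy.** Let $\mathcal E=U^2q+h$. Between breaking times, $\mathcal E_t=(U^3-2PU)_\xi$. At breaking times, $\mathcal E$ does not increase.

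Take $\omega(x)=1/\cosh(\varepsilon x)$ with $\varepsilon\le\frac12$, and set $I(t)=\int\omega(y)\mathcal E\,d\xi$. This is finite because $|Z|\le C|Z_0|$. Integration by parts gives

$$I(t)\le I(0)+\int_0^t\!\!\int\omega_x(y)\bigl[U\mathcal E-(U^3-2PU)q\bigr]\,d\xi\,ds.$$

We have $|\omega_x|\le\varepsilon\omega$. Also $\omega*\exp(-|x|)\le C\omega$, which implies $\int\omega(y)Pq\,d\xi\le CI$. Hence $I(t)\le I(0)\exp(C\varepsilon t)$, with $C$ independent of $\varepsilon$. Letting $\varepsilon\to0$ proves the energy bound. The bounds on $P$ and $Q$ follow from (4.2).

**The Eulerian equations.** Since $w=r=0$ wherever $q=0$, the functions $u$ and $\rho$ are well defined and satisfy (R1). The absolutely continuous part of $y_\#(h\,d\xi)$ is $e\,dx$. Thus $(u,\rho)$ is bounded in $H^1\times L^2$.

For each label, the condition $q=0<h$ holds at only finitely many times. By Fubini's theorem, $y_\#(h\,d\xi)=e\,dx$ for a.e. $t$. At those times $(P,Q)=(p,p_x)(t,y)$, so (R2) holds. For a test function $\phi$,

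$$\frac d{dt}\int\phi(t,y)Uq\,d\xi=\int\bigl(u\phi_t-(uv+p_x)\phi\bigr)\,dx,\qquad \frac d{dt}\int\phi(t,y)r\,d\xi=\int\rho(\phi_t+u\phi_x)\,dx.$$

So $(u,\rho)$ is a weakly continuous weak solution.

By construction, every death with $\alpha_j<1$ is also a birth, with $h^+=(1-\alpha_j)h^-$. There are no other births at positive times. The births at time zero are the labels with $q_0=0<h_0$, and they contribute $\sigma_0$. Lemma 3.1 now gives (1.4). ∎

### 4.4. Proof of Theorem B(1)

First let $\alpha$ be Lipschitz, and fix any chart. If $\|F\|_\infty\le K$ and $T$ is small in terms of $K$ and $E_0$, then

$$T\le\delta,\qquad |U|\le\sqrt{E_0}+1,\qquad |y-y_0|\le1,\qquad |Z|\le2|Z_0|.$$

By (4.1), $\|\mathcal TF\|_\infty$ is then bounded by a constant depending only on $E_0$. Choose $K$ to be this constant.

The ball $\{\|F\|_\infty\le K\}$ is complete for the metric $\Delta(T)$. By (4.3) and Lemma 4.1, $\mathcal T$ has Lipschitz constant $CT$ on it. So there is a fixed point on an interval whose length depends only on bounds for $E_0$ and $\operatorname{Lip}\alpha$.

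By Proposition 4.2, $(y(T),h(T))$ is a chart of a datum with energy at most $E_0$. We can therefore repeat the construction with the same time step. By linearity of (3.1), the concatenated function $F$ is a global fixed point.

Now let $\alpha$ be only continuous. Choose Lipschitz functions $\alpha^n\to\alpha$ locally uniformly, with values in $[0,1]$. Let $F^n$ be the corresponding global fixed points in the canonical chart. They are uniformly bounded. By (4.7), they are uniformly Lipschitz in $\xi$ on bounded time intervals. Along a subsequence, $F^n(\cdot,\xi)$ therefore converges weak-$*$ to a limit $F(\cdot,\xi)$ for every $\xi$.

For a.e. label, $y^n$ and $U^n$ converge locally uniformly in time. So do $\hat Z^n$ and $\theta^n$, since they are equicontinuous and their equations are affine in $S$. By (Z3), the breaking times converge. Hence $M^n(t,\xi)\to M(t,\xi)$ unless $t$ is a breaking time of $\xi$. Dominated convergence in (4.2) gives $F=\mathcal TF$, and Proposition 4.2 applies. ∎

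### 4.5. Change of chart

Let $\alpha$ be Lipschitz, and let $\bar F$ be the global fixed point constructed in the canonical chart. Call the resulting Eulerian solution the *reference solution*.

**Lemma 4.3.** Every chart of the datum has a global fixed point $F^*$ that produces the reference solution.

*Proof.* The map $\kappa(\xi)=y_0(\xi)+\int_{-\infty}^\xi h_0$ is a parametrization. With $x=y_0(\xi)$, we have

$$x+\mu_0((-\infty,x))\le\kappa(\xi)\le x+\mu_0((-\infty,x]).$$

Hence $y_0=\bar y_0\circ\kappa$. By the chain rule, $(Z_0,r)=(\bar Z_0,\bar r)(\kappa)\,\kappa_\xi$.

The function $F^*(t,\xi)=\bar F(t,\kappa(\xi))$ therefore generates $\bar y(t,\kappa)$, $\bar U(t,\kappa)$ and $\bar Z(t,\kappa)\kappa_\xi$. Changing variables in (4.2) shows that $F^*$ is a fixed point. The same change of variables shows that it produces the same $(u,\rho)$. ∎

## 5. Uniqueness

Let $\alpha$ be Lipschitz, and let $(u,\rho)$ be a weak solution satisfying (1.4) on $[0,T)$. We show that it equals the reference solution on $[0,T]$, provided $T\le1$ is small in terms of $E_0$ and $\sup_{[0,1]}E$. Smallness is used only to ensure $T\le\delta$ for all the functions $S$ that occur.

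Take the representation of Proposition 3.2, and discard the null set of exceptional labels. The law (1.4) balances births and deaths at each point $(t,x)$, but it does not say that the label which dies is the one that is reborn. We therefore have to relabel.

### Step 1: setup

By (Z1), an arc that begins with a birth continues through time $T$. Define three sets of labels.

- $\mathcal O$ consists of the labels that have an arc with left endpoint $0$.
- $\mathcal D\subset\mathcal O$ consists of those for which this arc dies, at a time $d(\xi)\in(0,T)$. Put $d=\infty$ on $\mathcal O\setminus\mathcal D$.
- $\mathcal B$ consists of the labels with a birth at a time $b(\xi)\in(0,T)$.

These account for all deaths and all births at positive times.

Set $y_0=y(0,\cdot)$. Set $h_0=h(0+,\cdot)$ on $\mathcal O$, and $h_0=0$ elsewhere. By Lemma 3.1 and (1.4) at $t=0$, this is a chart of the datum.

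On $\mathcal D$, let $k(\xi)$ be the value of $1-\alpha(t,x,u(t,x))$ at the point $(d(\xi),y(d(\xi),\xi))$. Define the finite atomless measures

$$\pi_-=kh^-\mathbf 1_{\mathcal D}\,d\xi,\qquad \pi_+=h^+\mathbf 1_{\mathcal B}\,d\xi.$$

For positive times, (1.4) says that

$$(d,y(d,\cdot))_\#\pi_-=(b,y(b,\cdot))_\#\pi_+. \tag{5.1}$$

Let $A$ be the common total mass. For $0\le t\le T$, put

$$\pi_t=\pi_-|_{\{d>t\}}+\pi_+|_{\{b\le t\}},\qquad N_t(\xi)=\pi_t((-\infty,\xi)).$$

Then $\pi_0=\pi_-$ and $\pi_T=\pi_+$, and each $\pi_t$ has mass $A$.

We claim that

$$q(\cdot,\xi)>0\ \text{ on }(s,t]\quad\Longrightarrow\quad N_t(\xi)=N_s(\xi). \tag{5.2}$$

Indeed, by (R3), for $t'\in(s,t]$ we have $\eta<\xi$ if and only if $y(t',\eta)<y(t',\xi)$. So $N_t(\xi)-N_s(\xi)$ is the difference of the two measures in (5.1), evaluated on the set $\{(t',x):s<t'\le t,\ x<y(t',\xi)\}$. This difference is zero.

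In particular,

$$N_t(\xi)=N_0(\xi)\quad(\xi\in\mathcal O,\ t<d(\xi)),\qquad N_t(\xi)=N_T(\xi)\quad(\xi\in\mathcal B,\ t\ge b(\xi)). \tag{5.3}$$

### Step 2: matching deaths with births

If $A=0$, there is nothing to match. Otherwise let $\xi_\pm:(0,A)\to\mathbb R$ be the quantile functions of $\pi_\pm$. They push Lebesgue measure forward to $\pi_\pm$, and $N_0(\xi_-(a))=a=N_T(\xi_+(a))$.

*The times match.* Since $\pi_t$ is atomless, $(N_t)_\#\pi_t$ is Lebesgue measure on $(0,A)$. Computing this push-forward with (5.3) gives

$$\mathbf 1_{\{d(\xi_-(a))>t\}}+\mathbf 1_{\{b(\xi_+(a))\le t\}}=1\qquad\text{for a.e. }a.$$

Using all rational $t$, we obtain $d(\xi_-(a))=b(\xi_+(a))=:\tau(a)$ for a.e. $a$.

*The positions match.* Discard the countably many values $a$ that some $N_s$, with $s\in[0,T)$ rational, takes on a nondegenerate interval. Suppose that $y(\tau,\xi_-)\ne y(\tau,\xi_+)$ for a remaining value $a$.

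Then some nonexceptional label $\zeta$ strictly between $\xi_-$ and $\xi_+$ has $q(\tau,\zeta)>0$. Choose a rational $s<\tau$ with $q(\cdot,\zeta)>0$ on $[s,\tau]$. If $\xi_-<\zeta<\xi_+$, then (5.2) and (5.3) give

$$a=N_s(\xi_-)\le N_s(\zeta)=N_\tau(\zeta)\le N_\tau(\xi_+)=a.$$

In the opposite order, the inequalities are reversed. In both cases $N_s=a$ between $\xi_-$ and $\zeta$, which we have excluded.

Thus $\Phi=\xi_+\circ N_0$ pushes $\pi_-$ forward to $\pi_+$, and

$$b(\Phi\xi)=d(\xi),\qquad y(d(\xi),\Phi\xi)=y(d(\xi),\xi) \tag{5.4}$$

for $\pi_-$-a.e. $\xi$. Equivalently, this holds for Lebesgue-a.e. $\xi\in\mathcal D$ with $k(\xi)>0$. From $\{k>0\}$ we discard the null set where (5.4) fails or where $N_0(\xi)$ is a discarded value.

### Step 3: the relabelling preserves order

For $t<T$, define

$$\Lambda_t=\{\xi\in\mathcal O:\ t<d(\xi)\ \text{ or }\ k(\xi)>0\},\qquad \ell_t\xi=\begin{cases}\xi,&t<d(\xi),\\ \Phi\xi,&t\ge d(\xi).\end{cases}$$

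By (5.3), $N_t(\ell_t\xi)=N_0(\xi)$ on $\Lambda_t$.

The map $\ell_t$ is strictly increasing on $\Lambda_t$. To see this, let $\xi<\eta$ belong to $\Lambda_t$. If neither has died, there is nothing to prove. Otherwise one of the values $N_0(\xi)$, $N_0(\eta)$ is not taken by $N_0$ on a nondegenerate interval, so $N_0(\xi)<N_0(\eta)$. Then $N_t(\ell_t\xi)<N_t(\ell_t\eta)$, and hence $\ell_t\xi<\ell_t\eta$.

### Step 4: comparison with the reference solution

Let $F^*$ be given by Lemma 4.3 for the chart of Step 1. Define

$$F(t,\xi)=\begin{cases}(p,p_x)(t,y(t,\ell_t\xi)),&\xi\in\Lambda_t,\\ F^*(t,\xi),&\xi\notin\Lambda_t.\end{cases}$$

Let $(\tilde y,\tilde U,\tilde Z)$ be generated by $F$.

By (5.4), the curve $t\mapsto y(t,\ell_t\xi)$ is continuous as long as $\xi\in\Lambda_t$. It has velocity $u$ and acceleration $-p_x$. Hence $\tilde y(t,\xi)=y(t,\ell_t\xi)$ and $\tilde U=u(t,\tilde y)$ on $\Lambda_t$.

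Uniqueness for the linear system (3.1) shows that $\tilde Z=Z$ for $\xi\in\mathcal O$ and $0<t<d(\xi)$. It also shows that

$$\tilde Z(t,\xi)=\frac{k(\xi)h^-(\xi)}{h^+(\Phi\xi)}\,Z(t,\Phi\xi)\qquad\text{if }t>d(\xi)\text{ and }k(\xi)>0,$$

since both sides start from $(0,0,kh^-)$ at time $d(\xi)$. Outside $\Lambda_t$ we have $\tilde Z=0$. Since $\Phi_\#\pi_-=\pi_+$ and $b\circ\Phi=d$, it follows that

$$(\ell_t)_\#\bigl(\tilde Z(t)\,d\xi\bigr)=Z(t)\,d\xi\qquad\text{for a.e. }t. \tag{5.5}$$

By Step 3, $\ell_t$ preserves the sign in (4.2). Change variables first by (5.5) and then by $x=y(t,\cdot)$. This gives $\mathcal TF=F$ on $\Lambda_t$, for a.e. $t$. Outside $\Lambda_t$ we have $F=F^*$. Therefore

$$|F-F^*|\le|\mathcal TF-\mathcal TF^*|\qquad\text{a.e.}$$

By (4.3) and Lemma 4.1, $\Delta(t)\le C\int_0^t\Delta$, so $F=F^*$. Consequently, for a.e. $t$,

$$u_x\,dx=y_\#(w\,d\xi)=\tilde y_\#(\tilde w\,d\xi)$$

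agrees with the corresponding measure of the reference solution. The same holds for $\rho\,dx=y_\#(r\,d\xi)$, because labels with $r\neq0$ never die. By weak continuity, the solutions agree on $[0,T]$.

### Proof of Theorem B(2)

Two $\alpha$-dissipative solutions with the same datum agree on $[0,T]$. In particular, they have the same datum at time $T/2$. By the restart property, the argument can be repeated from there. On any bounded time interval, $E(t)$ and $\sigma_t(\mathbb R)$ are bounded, so the time step is bounded below. This proves global uniqueness. The restart property then gives the semigroup law.

For constant $\alpha$, consider the Lagrangian solution of [10, Section 2]. Its variables $(y_\xi,U_\xi,\bar h)$ solve (3.1) between breaking times, and $\bar h$ is multiplied by $1-\alpha$ at each breaking time. Its functions $(P,Q)$ are given by (4.2) with $\bar h$ in place of $h$. So $(P,Q)$ is a fixed point in our sense. By Proposition 4.2, the solution of [10] satisfies (1.4), and hence it equals ours. ∎

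## 6. Stability: proof of Theorem B(3)

Let $y_0$ be the canonical parametrization for the datum $(0,0,\sigma_0+\sigma_0')$. Then $q_0\in\{0,1\}$ a.e., and $(y_0)_\#(\mathbf 1_{q_0=0}\,d\xi)=\sigma_0+\sigma_0'$. Set

$$h_0=e_0(y_0)\ \text{ on }\{q_0=1\},\qquad h_0=\frac{d\sigma_0}{d(\sigma_0+\sigma_0')}(y_0)\ \text{ on }\{q_0=0\},$$

and define $h_0'$ in the same way. These are charts of the two data with a common $y_0$. Let $F,F'$ be their global fixed points. The bounds required in Lemma 4.1 hold on $[0,T]$, by Proposition 4.2 and (4.3).

We claim that $\epsilon_0\le CD$. For the first three terms of $\epsilon_0$, this follows from the Sobolev and Cauchy–Schwarz inequalities. For the last term, we distinguish three kinds of labels with $Z_0,Z_0'\ne0$.

- If $q_0=0$, then $\theta_0=\theta_0'=0$, and there is no contribution.
- If $q_0=1$ and exactly one of $r,r'$ vanishes, then $y_0\in V\triangle V'$. These labels contribute at most $2\int_{V\triangle V'}(1+e_0)\,dx$.
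- If $q_0=1$ and $r=r'=0$, then $\vartheta$ is the angle between the vectors $(v_0,1)$ and $(v_0',1)$, evaluated at $y_0$. Hence $\min(|Z_0|,|Z_0'|)^{1/2}\vartheta\le C|v_0-v_0'|(y_0)$. By Cauchy–Schwarz and (4.3), these labels contribute at most $C\|v_0-v_0'\|_{L^2}$.

Labels with $r\ne0$ and $r'\ne0$ do not belong to $\Sigma\cup\Sigma'$. This proves the claim.

Lemma 4.1 and Gronwall's inequality now give $\Delta(T)\le CD$. By (4.5),

$$\|y-y'\|_\infty+\|U-U'\|_\infty\le CD.$$

Since $(y,U)$ parametrizes the graph of $u$, this is the Hausdorff estimate. The sup-norm estimate follows because $u$ and $u'$ are uniformly bounded and uniformly $\frac12$-Hölder in $x$.

Now let $D\to0$. The formula $\rho\,dx=y_\#(r\,d\xi)$ gives $|\int\phi(\rho-\rho')\,dx|\le C_\phi D$ for $\phi\in C_c^1$. So $(v',\rho')\rightharpoonup(v,\rho)$ weakly in $L^2((0,T)\times\mathbb R)$. Since $p_x'$ is bounded, we also have

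$$\int_0^T\|p-p'\|_\infty\,dt\le\Delta(T)+C\|y-y'\|_\infty\le CD.$$

As $e=2(p-p_{xx}-u^2)$, it follows that $e'\to e$ in distributions. Weak convergence together with convergence of the localized norms gives strong convergence in $L^2_{\rm loc}$. ∎

**The vacuum term is needed.** Take the peakon–antipeakon datum of [10, Section 5], with $\rho_0=0$. Its solution depends on the constant $\alpha$. Now take the same $u_0$ with $\rho_0'=\varepsilon\exp(-x^2)$. No label breaks, so this solution is independent of $\alpha$. Letting $\varepsilon\to0$ shows that the estimate fails without the last term in $D$.

## 7. Maximal dissipation: proof of Theorem C

By the restart property, we may assume $t_0=0$. Take the representation of $(u,\rho)$ from Proposition 3.2 on $[0,T]$, with $T$ small as in Section 5. The constants below are independent of such $T$. Put $n(t)=m_+([0,t]\times\mathbb R)$.

Use the chart $y_0=y(0,\cdot)$, $h_0=e_0(y_0)q_0$ of the datum $(u_0,\rho_0,0)$, and take $\alpha\equiv1$. Let $F^*$ be given by Lemma 4.3. Define

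$$\Lambda_t=\{\xi:q(\cdot,\xi)>0\text{ on }[0,t]\},\qquad F(t,\xi)=\begin{cases}(p,p_x)(t,y(t,\xi)),&\xi\in\Lambda_t,\\ F^*(t,\xi),&\xi\notin\Lambda_t.\end{cases}$$

On $\Lambda_t$, the quantities generated by $F$ coincide with those of the representation. Outside $\Lambda_t$, the generated vector $Z$ vanishes.

For $\xi\in\Lambda_t$, the difference $F-\mathcal TF$ is therefore the contribution to $(p,p_x)$ of the arcs born during $[0,t]$. On such an arc $|Z|\le Ch^+$. By Lemma 3.1, the contribution is at most $Cn(t)$. Hence

$$|F-F^*|\le|\mathcal TF-\mathcal TF^*|+Cn(t)\qquad\text{a.e.}$$

Lemma 4.1 and Gronwall's inequality give

$$\Delta(T)\le C\int_0^Tn\,dt. \tag{7.1}$$

By (Z1), every death before time $T$ ends an arc with $q(0,\xi)>0$. It therefore occurs at the first breaking time $\tau_1$ generated by $F$. With $\tau=\tau_1\wedge T$, Lemma 3.1 gives

$$\int_0^Tm_-([0,t]\times\mathbb R)\,dt=\int\hat h(\tau,\xi)\,(T-\tau)\,d\xi.$$

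The same formula holds for the starred solution. Both integrands vanish outside $\Sigma\cup\Sigma^*$. By (4.4) and (4.5), they differ by at most

$$C|Z_0|\bigl(|\tau-\tau^*|+T\Delta(T)\bigr)\le C|Z_0|\,T\Delta(T).$$

Using (4.3) and (7.1), we obtain

$$\Bigl|\int_0^T(m_--m_-^*)([0,t]\times\mathbb R)\,dt\Bigr|\le CT\int_0^Tn\,dt.$$

Since $m_+^*=0$, the energy identity (1.3) yields

$$\int_0^T(E-E^*)\,dt\ge(1-CT)\int_0^Tn\,dt.$$

For small $T$, the factor $1-CT$ is at least $\frac12$.

If $\int_0^Tn\,dt=0$, then $(u,\rho)$ satisfies (1.4) on $[0,T)$ with $\alpha\equiv1$ and $\sigma_0=0$. By Section 5 it equals $(u^*,\rho^*)$ there, contrary to the choice of $t_0$. So the integral is positive. ∎

**Corollary D.** Let $(u,\rho)$ be a weak solution with $E(t)\le E(0)$ for a.e. $t$. Then $(u,\rho)=(u^*,\rho^*)$ in each of the following cases:

1. $\mathbf 1_{\{\rho=0\}}(u_x)_+\in L^3_{\rm loc}((0,\infty)\times\mathbb R)$;
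2. $\rho_0\ne0$ almost everywhere.

*Proof.* In the first case, $Rv(v-R)_+\le v^3\mathbf 1_{v>R}$, so (1.2) gives $m_+=0$ for $t>0$. Since $m_-(\{0\}\times\mathbb R)=0$, the identity (1.3) and the energy assumption also exclude emission at $t=0$. Theorem B(2) then applies.

In the second case, no label of the starred solution breaks. Hence $E^*=E(0)$ a.e., and Theorem C applies. ∎

The first case extends the uniqueness theorem of [12] to 2CH and replaces its one-sided pointwise bound on $u_x$ by an integrability condition.
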